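\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
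\newcommand{\Mb}{\ov{\mathcal M}}
\newcommand{\Jac}{{\mathcal Jac}}
\newcommand{\Jb}{\ov{\mathcal Jac}(\sigma)}
\newcommand{\Sp}{\mathcal S(\sigma)}
\newcommand{\irr}{\mathrm{irr}}

\begin{document}

\title{The Picard group of compactified universal Jacobians over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, over an arbitrary base scheme, the Picard group of every compactified universal Jacobian over the stack of stable $n$-pointed curves of genus $g$. We treat the stack, its rigidification and its relative moduli space, and characteristic two is included. For the universal Jacobian over smooth curves, the expected answer holds over every base if $g\geq 4$. In genus three it holds over an affine base exactly when the base is reduced.
\end{abstract}

\maketitle

\section{Introduction}

Melo and Viviani \cite{MV} found free generators for the Picard groups of the universal Jacobian stack over $\M_g$ and of Caporaso's compactification \cite{Cap} over $\Mb_g$. They assume that $g\geq 3$ and that the base is an algebraically closed field of characteristic zero, and they build on work of Harer \cite{Har}, Arbarello--Cornalba \cite{AC87} and Kouvidakis \cite{Kou}. These stacks are defined over $\Z$, so one would like to know their line bundles over general bases, as Fulton and Olsson \cite{FO} did for elliptic curves. This paper addresses that question, allowing any genus, any number of marked points and any modular compactification.

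We first introduce the stacks; details are in Section \ref{S:prel}. Fix integers $g,n\geq 0$ with $2g-2+n>0$ and a degree $d$. Put $\chi:=d-g+1$, $\M:=\M_{g,n}$ and $\Mb:=\Mb_{g,n}$. The \emph{universal Jacobian} $\Jac\to\M$ parametrizes smooth pointed curves with a line bundle of degree $d$. A \emph{compactified universal Jacobian} is an open substack of the stack of rank-one torsion-free sheaves of Euler characteristic $\chi$ on stable pointed curves which has a proper relative good moduli space over $\Mb$.

By Fava--Pagani--Viviani \cite{FPV}, these are the stacks $\Phi:\Jb\to\Mb$ attached to \emph{V-functions} $\sigma$. Such a function assigns an integer to each \emph{type} $\tau=(e;h,A)$ of connected subcurve with connected complement. Here $e$ is the number of nodes joining the subcurve to its complement, $h$ is its genus and $A$ is its set of markings. The type of the complement is $\tau^c$, and $\tau$ is \emph{degenerate} if $\sigma(\tau)+\sigma(\tau^c)=\chi$. We write $\mathcal J$ and $\ov{\mathcal J}(\sigma)$ for the $\Gm$-rigidifications, and $\ov J(\sigma)\to \Mb$ for the relative good moduli space.

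There are three sources of line bundles, all defined over $\Z$.

The first is the group $T\subseteq\Pic(\Mb)$ generated by $\lambda,\psi_1,\dots,\psi_n$ and the boundary divisors. These generators are a basis if $g\geq 3$; the relations for $g\leq 2$ are listed in \cite{FV0}. The quotient $T^\circ$ of $T$ by the boundary classes is generated by $\lambda,\psi_1,\dots,\psi_n$. They are free if $g\geq3$, and are subject to $10\lambda=0$ if $g=2$, to $12\lambda=0$ and $\psi_i=\lambda$ if $g=1$, and to $\lambda=\psi_i=0$ if $g=0$.

The second is the universal sheaf $\I$. Let $d_\pi$ be the determinant of cohomology along the universal curve $\pi$, and let $\Sigma_i$ be the $i$-th section. The \emph{tautological line bundles} are
$$\Lambda(0,1):=d_\pi(\I),\qquad \Lambda(1,1):=d_\pi(\omega_\pi\otimes\I),\qquad \xi_i:=\Sigma_i^*\I .$$
Let $R$ be the free abelian group with basis
\begin{equation}\label{E:basis}
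\{\Lambda(0,1),\Lambda(1,1),\xi_1,\dots,\xi_n\}\ \text{ if } g\geq2,\qquad
\{\Lambda(0,1),\xi_1,\dots,\xi_n\}\ \text{ if } g=1,\qquad \{\xi_1\}\ \text{ if } g=0 .
\end{equation}

The third is the boundary. The preimage of a boundary divisor of $\Mb$ is irreducible, unless the divisor corresponds to a pair $\{\tau,\tau^c\}$ of distinct degenerate types with $e=1$. In that case it has two components $\delta_\tau$ and $\delta_{\tau^c}$ (see Section \ref{S:bound}). Let $\Sp$ be a set containing one type from each such pair.

\begin{theoremalpha}\label{T:A}
Let $S$ be a connected scheme.
\begin{enumerate}[(i)]
\item For all $g,n,d$ and every V-function $\sigma$,
$$\Pic(\Jb_S)=\Pic(S)\oplus T\oplus R\oplus\bigoplus_{\tau\in\Sp}\Z\,\delta_\tau .$$
\item The natural map
$$\Pic(S)\oplus T^\circ\oplus R\longrightarrow \Pic(\Jac_S)$$
is an isomorphism if $g\geq4$, or if $g=3$ and $S$ is reduced, or if $g\leq2$ and $S$ is normal and noetherian.
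\item The map in (ii) is not surjective if $g=3$ and $S$ is affine and non-reduced. Nor is it surjective if $g\leq2$, $(g,n)\neq(0,3)$ and $S=\Spec\CC[t^2,t^3]$.
\end{enumerate}
\end{theoremalpha}

In particular, if $g\geq3$ then $\Pic(\Jb_S)/\Pic(S)$ is freely generated by $\lambda$, the $\psi_i$, the tautological line bundles and the boundary divisors, whatever $S$ is.

Define the \emph{weight} $\wt:R\to\Z$ by $\wt\Lambda(0,1)=d-g+1$, $\wt\Lambda(1,1)=d+g-1$ and $\wt\xi_i=1$. Let $R_0$ be its kernel. If $n\geq1$, a basis of $R_0$ is given by the classes $\Theta-\wt(\Theta)\xi_1$, for $\Theta\neq\xi_1$ in \eqref{E:basis}. If $n=0$, then $R_0$ is generated by the class of \cite{MV},
$$\Xi:=\frac{(d+g-1)\Lambda(0,1)-(d-g+1)\Lambda(1,1)}{\gcd(d+g-1,\,d-g+1)} .$$

\begin{theoremalpha}\label{T:B}
Let $S$ be a connected scheme.
\begin{enumerate}[(i)]
\item For all $g,n,d$ and $\sigma$, we have $\Pic(\ov{\mathcal J}(\sigma)_S)=\Pic(S)\oplus T\oplus R_0\oplus\bigoplus_{\tau\in\Sp}\Z\,\delta_\tau$.
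\item Under the hypotheses of Theorem \ref{T:A}(ii), we have $\Pic(\mathcal J_S)=\Pic(S)\oplus T^\circ\oplus R_0$.
\end{enumerate}
\end{theoremalpha}

For a type $\tau=(e;h,A)$ and a class $\Theta=a\Lambda(0,1)+b\Lambda(1,1)+\sum c_i\xi_i\in R$, put
$$\ell_\tau(\Theta):=(a+b)\,\sigma(\tau)+b\,(2h-2+e)+\sum_{i\in A}c_i .$$

\begin{theoremalpha}\label{T:C}
Let $S$ be a connected scheme. Let $R(\sigma)\subseteq R_0$ be the subgroup defined by the equations $\ell_\tau=0$, where $\tau$ runs over the degenerate types with $e\geq2$. Then pull-back to $\Jb_S$ identifies $\Pic(\ov J(\sigma)_S)$ with
$$\Pic(S)\oplus T\oplus\Big\{\Theta-\sum_{\tau\in\Sp}\ell_\tau(\Theta)\,\delta_\tau\ :\ \Theta\in R(\sigma)\Big\}.$$
For Caporaso's compactification this group is $\Pic(S)\oplus T\oplus\Z\,\Xi$.
\end{theoremalpha}

Note that $\ov J(\sigma)$ is a Deligne--Mumford stack. We do not compute the Picard group of its coarse space. For $g\leq2$ we also do not characterize the bases over which Theorem \ref{T:A}(ii) holds.

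\subsection*{Relation to earlier work}
Theorems A and B of \cite{MV} are the case of Theorems \ref{T:A} and \ref{T:B} in which $n=0$, $g\geq3$, the compactification is Caporaso's and $S$ is a geometric point of characteristic zero.

Over an algebraically closed field of any characteristic, Fringuelli and Viviani \cite{FV1} computed the quotient of $\Pic(\Jac)$ by $\Pic(\M)$, and we use their result. Viviani \cite[Thm.~B]{Viv} recently described the relative Picard groups of all the stacks $\Jb$. The same theorem embeds the relative Picard group of $\ov J(\sigma)$ in $R_0$, with equality when no type is degenerate. The group $\Pic(\Mb_S)$ was found in \cite{FV0} when $2$ is invertible on $S$ or $g\leq5$, and so was the Picard group of $\M$ over a field, under the same restriction.

Three things are added here: the absolute Picard groups in characteristic two for $g\geq6$; the passage from fields to arbitrary bases, with its sharp range in genus $g\geq3$; and the equations of Theorem \ref{T:C}.

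\subsection*{Strategy}
The main point is to compute $H^1(\O)$ for the Jacobians, since this group controls line bundles over non-reduced bases. Abel maps reduce the problem to the moduli of curves.

On $\Mb$ we show that there are no global one-forms in any characteristic. Following the inductive scheme of \cite{AC98}, such a form vanishes along the divisor of irreducible nodal curves. It then yields an effective divisor on the universal curve, which we exclude by intersecting with a power of a $\psi$ class. This last device is the one Pandharipande \cite{Pan} used to bound slopes of effective divisors. (For one-forms on $\M_g$ over $\CC$, see \cite{FPT}.)

On $\M$ we use local cohomology along the boundary strata. The bound $g\geq4$ appears because, from genus four on, every stable curve with two nodes has a component of geometric genus at least two. Finally, a base change argument that needs no properness gives the result over $S$.

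Section \ref{S:prel} collects the known results that we need, and Section \ref{S:bound} describes the boundary. Sections \ref{S:van} and \ref{S:jac} contain the vanishing theorems. Theorems \ref{T:A} and \ref{T:B} are proved in Section \ref{S:pic}, and Theorem \ref{T:C} in Section \ref{S:space}.

\subsection*{Notations}
Stacks are over $\Z$ unless stated otherwise, and a subscript denotes base change. Picard groups are written additively, and a Cartier divisor is identified with its class. The letter $k$ denotes a field. The boundary of $\Mb$ is $\partial$. Its components are $\Delta_\irr$ and the divisors $\Delta_\tau=\Delta_{\tau^c}$, for the types $\tau$ with $e=1$.

\section{Preliminaries}\label{S:prel}

\subsection{The stacks $\Jb$}
A subcurve $Y$ of a stable curve $X$ is \emph{biconnected} if $Y$ and $Y^c:=\ov{X\setminus Y}$ are non-empty and connected. For a rank-one torsion-free sheaf $I$ on $X$, let $I_Y$ be $I|_Y$ modulo torsion. By \cite[Thm.~A]{FPV}, the compactified universal Jacobians are the stacks
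\begin{equation}\label{E:def}
\Jb=\{(X,I)\ :\ \chi(I)=\chi,\ \ \chi(I_Y)\geq\sigma(\tau)\text{ for every biconnected $Y$ of type }\tau\},
\end{equation}
where $\sigma$ is a V-function. Of the axioms for a V-function we need only the first:
\begin{equation}\label{E:axiom}
\sigma(\tau)+\sigma(\tau^c)\in\{\chi,\chi+1\}.
\end{equation}
V-functions exist for all $g,n,d$. Caporaso's compactification corresponds to $n=0$ and
\begin{equation}\label{E:cap}
\sigma(e;h,\emptyset)=\left\lceil\frac{\chi\,(2h-2+e)}{2g-2}\right\rceil .
\end{equation}

We use the standard local description of these stacks; see \cite{Fal,CMKV}.

\begin{fact}\label{F:local}
Let $(X,I)$ be a geometric point of $\Jb$. For each node $\nu$ of $X$, let $q_\nu$ be its smoothing parameter on the versal deformation of $X$. For each $\nu$ at which $I$ is not free, adjoin variables $x_\nu,y_\nu$ with $x_\nu y_\nu=q_\nu$. The versal deformation of $(X,I)$ is formally smooth over the resulting space.

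If $I=I_Y\oplus I_{Y^c}$, the scalars on $I_Y$ act on $x_\nu,y_\nu$ with opposite weights $\pm1$ for $\nu\in Y\cap Y^c$. They fix the other $x_\nu,y_\nu$ and all the $q_\nu$.
\end{fact}

Thus $\Jb$ is smooth over $\Z$, and $\Phi$ is flat with geometrically reduced fibers in which line bundles are dense. In particular $\Jac_k$ is dense in $\Jb_k$, so both are geometrically integral.

\begin{lemma}\label{L:stein}
We have $\Phi_*\O=\O_{\Mb}$, and this remains true after any base change.
\end{lemma}
\begin{proof}
Good moduli spaces commute with base change and inherit flatness and reducedness \cite[Prop.~4.7, Thm.~4.16]{Alp}. So $\ov J(\sigma)\to\Mb$ is proper and flat with geometrically reduced fibers. Its generic fiber is geometrically connected, hence so are all its fibers. Such a morphism satisfies the conclusion, and so does its composite with the good moduli morphism.
\end{proof}

\subsection{Known results on Picard groups}

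\begin{fact}[{\cite[\S5 and Thm.~A]{FV0}}]\label{F:curves}
Let $k$ be algebraically closed.
\begin{enumerate}[(i)]
\item The stack $\Mb_k$ has no non-trivial connected finite \'etale covers.
\item $\Pic(\Mb_k)$ is the direct sum of $T$ and of its torsion subgroup. The latter is a $p$-group if $k$ has characteristic $p>0$.
\item If $k$ has characteristic zero, then $\Pic(\Mb_k)=T$ and $H^1(\Mb_k,\O)=0$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Thm.~B]{FV1}; see also \cite[Thm.~B(1)]{Viv}}]\label{F:rel}
If $k$ is algebraically closed, then the map $R\to\Pic(\Jac_k)/\Phi^*\Pic(\M_k)$ is an isomorphism.
\end{fact}

These references use the Deligne pairing $\langle\I,\I\rangle$ in place of $\Lambda(1,1)$. Serre duality gives $\langle\I,\I\rangle=\Lambda(0,1)+\Lambda(1,1)-2\lambda$ on $\Jac$, so the two forms of the statement agree. For $g=0$, the bundle $\xi_1$ simply identifies $\Jac$ with $\M\times B\Gm$.

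\section{Boundary divisors of $\Jb$}\label{S:bound}

Let $\tau$ be a type with $e=1$. Consider the pairs $(X,L)$ in which $X$ has exactly one node, $L$ is a line bundle, and $X$ has a component $Y$ of type $\tau$ with $\chi(L_Y)=\sigma(\tau)$. We define $\delta_\tau$ to be the closure of this locus. We also put $\delta_\irr:=\Phi^*\Delta_\irr$.

\begin{prop}\label{P:bound}
The Cartier divisors $\delta_\irr$ (for $g\geq1$) and $\delta_\tau$ are flat over $\Z$ with geometrically integral fibers, and they are the components of $\Jb\setminus\Jac$. Moreover,
$$\Phi^*\Delta_\tau=\begin{cases}\delta_\tau+\delta_{\tau^c}&\text{if $\tau$ is degenerate and }\tau\neq\tau^c,\\ \delta_\tau&\text{otherwise.}\end{cases}$$
\end{prop}
\begin{proof}
By Fact \ref{F:local}, $\Phi^*\partial$ is a normal crossings divisor relative to $\Z$. In each of its fibers over $\Z$, line bundles on curves with one node are dense. Once the topological type of the curve and the multidegree are fixed, these pairs form a locus with geometrically irreducible fibers over $\Z$.

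On an irreducible curve there is only one multidegree. On $Y\cup Y^c$ we have $\chi(L_Y)+\chi(L_{Y^c})=\chi+1$. By \eqref{E:def} and \eqref{E:axiom}, exactly one multidegree occurs if $\tau$ is not degenerate. If $\tau$ is degenerate, two occur, given by $\chi(L_Y)=\sigma(\tau)$ and by $\chi(L_{Y^c})=\sigma(\tau^c)$. They define the same locus exactly when $\tau=\tau^c$.
\end{proof}

\begin{remark}
For $n=0$, $g$ even and $d$ odd, the divisor over $\Delta_{g/2}$ is given multiplicity two in \cite[Thm.~3.2(ii)]{MV}. The multiplicity is one, since $x_\nu=0$ and $y_\nu=0$ are two branches of the same reduced divisor. This does not affect Theorems A and B of \cite{MV}.
\end{remark}

The next lemma takes the place of the test curves of \cite{MV}.

\begin{lemma}\label{L:weights}
Let $(X,I)$ be a geometric point of $\Jb$ with $I=I_Y\oplus I_{Y^c}$, where $Y$ is biconnected of type $\tau$. Then $\tau$ is degenerate, and the group $\Gm$ of scalars on $I_Y$ acts:
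\begin{enumerate}[(i)]
\item trivially on the fiber of any line bundle pulled back from $\Mb$;
\item with weight $\ell_\tau(\Theta)$ on the fiber of $\Theta\in R$;
\item on the fiber of $\O(\delta_{\tau'})$, for $\tau'\in\Sp$, with weight $1$ if $\tau'=\tau$, with weight $-1$ if $\tau'=\tau^c$, and with weight $0$ otherwise.
\end{enumerate}
Conversely, every degenerate type arises from such a point over every algebraically closed field.
\end{lemma}
\begin{proof}
We have $\chi(I_Y)+\chi(I_{Y^c})=\chi$. So \eqref{E:def} and \eqref{E:axiom} force $\tau$ to be degenerate and $\chi(I_Y)=\sigma(\tau)$. For the converse, take a curve with two smooth components of types $\tau$ and $\tau^c$. Let $I$ be the direct sum of line bundles on them of Euler characteristics $\sigma(\tau)$ and $\sigma(\tau^c)$.

Part (i) is clear. Write $\tau=(e;h,A)$. The weights on $\Lambda(0,1)$ and $\Lambda(1,1)$ are $\chi(I_Y)$ and $\chi(I_Y\otimes\omega_X)=\chi(I_Y)+2h-2+e$. The weight on $\xi_i$ is $1$ if $i\in A$ and $0$ otherwise. This proves (ii).

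A local equation of $\delta_{\tau'}$ is a product of some of the coordinates $q_\nu,x_\nu,y_\nu$ attached to separating nodes. If $e\geq2$, no node of $Y\cap Y^c$ is separating, so this equation is invariant. Suppose that $e=1$ and $Y\cap Y^c=\{\nu\}$. One branch of $x_\nu y_\nu=0$ parametrizes the sheaves having a deformation of $I_Y$ as a quotient, so it belongs to $\delta_\tau$. Its normal direction is $\operatorname{Ext}^1(I_{Y^c},I_Y)$, which has weight $1$. The other branch belongs to $\delta_{\tau^c}$, and its normal direction has weight $-1$. This proves (iii).
\end{proof}

\section{Vanishing theorems on $\Mb_{g,n}$ and $\M_{g,n}$}\label{S:van}

In this section all stacks are over an algebraically closed field $k$, which we omit from the notation. Write $\pi:\Mb_{g,n+1}\to\Mb_{g,n}$ for the universal curve, and put $\Sigma=\sum\Sigma_i$ and $\psi=\psi_{n+1}=\omega_\pi(\Sigma)$. We use the following result, valid in every characteristic.

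\begin{fact}[{\cite[Thm.~0.4]{Kee}}]\label{F:keel}
The class $\psi$ is nef. It has positive top self-intersection on every positive-dimensional closed subvariety that is not contained in the boundary.
\end{fact}

\subsection{Stable curves}

\begin{thm}\label{T:forms}
We have $H^0(\Mb_{g,n},\Omega^1)=0$.
\end{thm}
\begin{proof}
We argue by induction on $g$, for all $n$ at once. For $g=0$ we have a smooth projective rational variety, so the claim holds. Let $g\geq1$, and suppose that $\eta\neq0$ is a global one-form.

By induction, $\eta$ pulls back to zero under the gluing map $\Mb_{g-1,n+2}\to\Delta_\irr$, which is generically \'etale. Choose \'etale coordinates $q,z_1,z_2,\dots$ at a general point of $\Delta_\irr=\{q=0\}$, and write $\eta=a\,dq+\sum b_j\,dz_j$. Then $q$ divides every $b_j$, so
$$\eta=q\Big(a\,\frac{dq}{q}+\sum_j\frac{b_j}{q}\,dz_j\Big).$$
Hence $\eta$ is a section of $\Omega^1(\log\partial)(-\Delta_\irr)$. The Kodaira--Spencer isomorphism $\Omega^1(\log\partial)\cong\pi_*\omega_\pi^{2}(\Sigma)$ (see \cite{Kat}) turns $\eta$ into a non-zero section of a line bundle on $\Mb_{g,n+1}$. Its zero divisor $E$ is effective, of class
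$$E=2\psi-\Sigma-\Delta_\irr .$$

Put $N=3g-3+n\geq1$. Since $\psi$ is nef, we have $E\cdot\psi^N\geq0$. On the other hand, $\psi$ is trivial on $\Sigma$, so
$$E\cdot\psi^N=2\int_{\Mb_{g,n+1}}\psi^{N+1}-\frac12\int_{\Mb_{g-1,n+3}}\psi^{N}.$$
These intersection numbers do not depend on $k$, because the stacks are smooth and proper over $\Z$. The string equation and the one-point formula (see \cite{FP}) give
$$\int_{\Mb_{h,m}}\psi_m^{3h-3+m}=\frac1{24^h\,h!}\qquad\text{for } m\geq1,\ 2h-2+m>0 .$$
Therefore $E\cdot\psi^N=(2-12g)/(24^g\,g!)<0$, a contradiction.
\end{proof}

\begin{cor}\label{C:Mbar}
In every characteristic, $\Pic(\Mb)=T$ and $H^1(\Mb,\O)=0$.
\end{cor}
\begin{proof}
By Fact \ref{F:curves} we may assume that $k$ has characteristic $p>0$. We work on the \'etale site, where $d\log$ embeds $\O^*/\O^{*p}$ in $\Omega^1$ and $d$ embeds $\O/\O^p$ in $\Omega^1$. By Theorem \ref{T:forms}, neither quotient sheaf has a non-zero global section. So the $p$-th power map is injective on $H^1(\O^*)$ and on $H^1(\O)$.

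The first injectivity and Fact \ref{F:curves}(ii) give $\Pic(\Mb)=T$. The second implies that the finite-dimensional space $H^1(\O)$ is spanned by Frobenius-invariant vectors. By the Artin--Schreier sequence these come from $H^1(\Mb,\Z/p)$, which vanishes by Fact \ref{F:curves}(i).
\end{proof}

\subsection{Smooth curves}
We call a line bundle on $\M_{h,m}$ \emph{negative} if it has the form $\bigotimes_i\psi_i^{-a_i}$, with all $a_i\geq0$ and some $a_i>0$. For $h\geq 2$, let $\rho:\M_{h,m}\to\M_h$ be the forgetful map and let $\pi:\C_{h,m}\to\M_{h,m}$ be the universal curve.

\begin{lemma}\label{L:neg}
Let $h\geq2$.
\begin{enumerate}[(i)]
\item If $L$ is negative and $V$ is a vector bundle on $\M_h$, then $H^0(\M_{h,m},L\otimes\rho^*V)=0$.
\item If $L$ is negative and $h\geq3$, then $H^1(\M_{h,m},L)=0$.
\item For $m\geq0$, the restriction $H^1(\C_{h,m},\O)\to H^1(\M_{h,m+1},\O)$ is injective.
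\end{enumerate}
\end{lemma}
\begin{proof}
We prove (i) and (ii) by induction on $m$. Let $m=1$ and $L=\omega_\pi^{-a}$ with $a\geq1$. Part (i) holds because $L$ has negative degree on the fibers. For (ii) we must show that the vector bundle $W=R^1\pi_*\omega_\pi^{-a}$ on $\M_h$ has no sections.

Since $h\geq3$, a general point of $\M_h$ is a fiber of a non-isotrivial smooth family $Y\to B$ over a smooth projective curve. We recall why. The Torelli map extends to a morphism from $\ov M_h$ to the minimal compactification of $A_h$, which is projective in every characteristic \cite[V.2.3]{FC}. This morphism sends a curve to the Jacobian of its normalization. Its image has dimension $3h-3$, and the image of the boundary has dimension at most $3h-5$. So a general complete intersection curve through a general point misses the latter. Take for $B$ a suitable finite cover of such a curve.

It is therefore enough to show that $H^0(B,W|_B)=H^1(Y,\omega^{-a})$ vanishes, where $\omega=\omega_{Y/B}$. By Fact \ref{F:keel} and Nakai's criterion, $\omega$ is ample. In characteristic zero we conclude by Kodaira vanishing. In characteristic $p$ we use the classical Frobenius argument (compare \cite{Szp}). For $b\geq1$ there is an exact sequence
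$$0\to\omega^{-b}\to F_*\omega^{-pb}\xrightarrow{\ d\ }F_*(\Omega^1_Y\otimes\omega^{-pb}).$$
On a fiber $C$, the bundle $\Omega_Y^1\otimes\omega^{-pb}$ is an extension of $\omega_C^{1-pb}$ by $\omega_C^{-pb}$. Both have negative degree, so this bundle has no sections. Hence $H^1(Y,\omega^{-b})$ injects into $H^1(Y,\omega^{-pb})$. Iterating, $H^1(Y,\omega^{-a})$ injects into $H^1(Y,\omega^{-p^ra})$, which vanishes for $r\gg0$ by Serre duality and Serre vanishing.

We now pass from $m\geq1$ to $m+1$. After renumbering, we may assume that $a_1>0$, so that $L':=\bigotimes_{i\leq m}\psi_i^{-a_i}$ is negative on $\M_{h,m}$. Put $a=a_{m+1}$. The inclusion $j:\M_{h,m+1}\to\C_{h,m}$ of the complement of the sections is affine, and $L$ is the restriction of $\widetilde L=\pi^*L'\otimes\omega_\pi^{-a}$. The quotient $j_*L/\widetilde L$ has an exhaustive increasing filtration by order of pole. The graded pieces are sums of the sheaves
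$$\Sigma_{i*}(L'\otimes\psi_i^{-a-r}),\qquad 1\leq i\leq m,\quad r\geq1,$$
and the induction hypothesis applies to each of them. Moreover, $\pi_*\widetilde L$ is $L'$ or $0$, and $R^1\pi_*\widetilde L=L'\otimes\rho^*V'$ for a vector bundle $V'$ on $\M_h$. By induction and the Leray spectral sequence, $\widetilde L$ also satisfies the vanishings in (i) and (ii). Hence so does $L$.

Finally, the same filtration of $j_*\O/\O$ has graded pieces made of the sheaves $\Sigma_{i*}\psi_i^{-r}$. These have no sections by (i), which proves (iii).
\end{proof}

\begin{thm}\label{T:open}
If $g\geq3$, then $H^0(\M,\O)=k$. If $g\geq4$, then $H^1(\M,\O)=0$. If $g=3$, then $H^1(\M,\O)\neq0$.
\end{thm}
\begin{proof}
Let $U_c\subseteq\Mb$ be the open substack of curves with at most $c$ nodes. For $c\geq1$, put $Z_c=U_c\setminus U_{c-1}$, which is smooth of codimension $c$. A connected component $Z$ of $Z_c$ has the form $[\M_\Gamma/\Aut\Gamma]$, where $\Gamma$ is a stable graph with $c$ edges and $\M_\Gamma=\prod_v\M_{g_v,n_v}$. On $\M_\Gamma$ the normal bundle $N$ of $Z$ is the sum, over the edges, of the inverse of the product of the two cotangent lines at the corresponding node \cite[Ch.~XIII, \S3]{ACG}.

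The local cohomology sheaves $\mathcal H^i_Z(\O)$ on $U_c$ vanish for $i\neq c$. The sheaf $\mathcal H^c_Z(\O)$ has an exhaustive increasing filtration with graded pieces
$$N_r=\det N\otimes(\operatorname{Sym}^rN^\vee)^\vee,\qquad r\geq0 .$$
Because of the factor $\det N$, the pull-back of $N_r$ to $\M_\Gamma$ is a sum of external products $\boxtimes_vL_v$ in which every $L_v$ is negative. Lemma \ref{L:neg}, the K\"unneth formula and the Hochschild--Serre spectral sequence now give:
\begin{enumerate}[(a)]
\item $H^0(Z,N_r)=0$ if $\Gamma$ has a vertex of genus at least $2$;
\item $H^0(Z,N_r)=H^1(Z,N_r)=0$ if $\Gamma$ has a vertex of genus at least $3$, or two vertices of genus at least $2$.
\end{enumerate}

Let $g\geq4$. Every graph with one edge satisfies the hypothesis of (b). A graph with two edges and $s$ vertices has genus $\sum g_v+3-s$. This is at most $3$ if all $g_v\leq1$, so every graph with two edges satisfies the hypothesis of (a). Therefore
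$$H^2_{Z_c}(U_c,\O)=H^{2-c}(Z_c,\mathcal H^c_{Z_c}(\O))=0\qquad\text{for all }c\geq1 .$$
So each map $H^1(U_c,\O)\to H^1(U_{c-1},\O)$ is surjective. Hence $H^1(\M,\O)$ is a quotient of $H^1(\Mb,\O)$, which vanishes by Corollary \ref{C:Mbar}.

Let $g\geq3$. Every graph with one edge satisfies the hypothesis of (a). Since $Z_1$ is dense in the reduced divisor $\partial$, we get $H^0(\partial,\O(m\partial)|_\partial)=0$ for all $m\geq1$. Moreover, $H^i(\M,\O)=\varinjlim_m H^i(\Mb,\O(m\partial))$. It follows that $H^0(\M,\O)=k$, and that
\begin{equation}\label{E:union}
H^1(\M,\O)\ \text{ is the increasing union of its subspaces }\ H^1(\Mb,\O(m\partial)).
\end{equation}

Let $g=3$, and assume first that $k=\CC$. The coarse space $M_3$ has a normal projective compactification with boundary of codimension two, namely Satake's. So every line bundle on $M_3$ has a finite-dimensional space of sections. The hyperelliptic locus is affine. As $M_3$ is $\Q$-factorial, this locus supports an effective Cartier divisor $E$, which is an affine scheme of dimension five. Thus $H^0(E,\O(E)|_E)$ is infinite-dimensional. The sequence $0\to\O\to\O(E)\to\O(E)|_E\to0$ gives $H^1(\M_3,\O)=H^1(M_3,\O)\neq0$. Since $\pi_*\O=\O$, Lemma \ref{L:neg}(iii) extends this to $\M_{3,n}$ for all $n$.

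By \eqref{E:union}, the finitely generated group $H=H^1(\Mb_\Z,\O(m\partial))$ therefore has positive rank for some $m$. This settles characteristic zero. In characteristic $p$, the non-zero group $H/pH$ injects into $H^1(\Mb_{\F_p},\O(m\partial))$, and we apply \eqref{E:union} again.
\end{proof}

\begin{cor}\label{C:hodge}
We have $H^0(\Mb,R^1\pi_*\O)=0$. If $g\geq4$, then also $H^0(\M,R^1\pi_*\O)=0$.
\end{cor}
\begin{proof}
The bundle $R^1\pi_*\O$ is compatible with pull-back along the forgetful maps, so we may assume that $n\geq1$. Then $\pi$ has a section. By the Leray spectral sequence, the two groups are quotients of $H^1(\Mb_{g,n+1},\O)$ and of $H^1(\C_{g,n},\O)$ respectively. The first vanishes by Corollary \ref{C:Mbar}. The second vanishes by Lemma \ref{L:neg}(iii) and Theorem \ref{T:open}.
\end{proof}

\section{The structure sheaf of $\Jac$ and of $\Jb$}\label{S:jac}

\begin{thm}\label{T:jac}
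Let $k$ be any field.
\begin{enumerate}[(i)]
\item We have $H^0(\Jb_k,\O)=k$ and $H^1(\Jb_k,\O)=0$.
\item If $g\geq3$, then $H^0(\Jac_k,\O)=k$. The group $H^1(\Jac_k,\O)$ is zero if $g\geq4$, and non-zero if $g=3$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $k$ is algebraically closed, and we omit it from the notation. The statements on $H^0$ follow from Lemma \ref{L:stein} and Theorem \ref{T:open}. The Leray spectral sequence gives an exact sequence
\begin{equation}\label{E:leray}
0\to H^1(\Mb,\O)\to H^1(\Jb,\O)\to H^0(\Mb,R^1\Phi_*\O),
\end{equation}
and a similar one over $\M$.

Over $\M$, the stack $\Jac$ is a $\Gm$-gerbe over a torsor under the relative Jacobian. \'Etale locally on $\M$, choose a line bundle $L_0$ of degree $d+1$ on the curve. The Abel map $x\mapsto L_0(-x)$ induces an isomorphism
\begin{equation}\label{E:abel}
R^1\Phi_*\O|_{\M}\xrightarrow{\ \cong\ }R^1\pi_*\O|_{\M}.
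\end{equation}
It does not depend on $L_0$, because translations act trivially on $H^1(\O)$ of an abelian scheme. So it is globally defined. Part (ii) now follows from Theorem \ref{T:open} and Corollary \ref{C:hodge}.

For (i), it is enough to extend \eqref{E:abel} to an injection $R^1\Phi_*\O\to R^1\pi_*\O$ on $\Mb$. We can then apply \eqref{E:leray} and Corollaries \ref{C:Mbar} and \ref{C:hodge}.

\underline{Claim 1}: $R^1\Phi_*\O$ is torsion-free.

Let $u\neq0$ be a function on an integral affine \'etale chart of $\Mb$. Since $\Phi$ is flat, the sequence $0\to\O\xrightarrow{u}\O\to\O/u\to0$ is exact on the preimage of the chart. By Lemma \ref{L:stein} it stays exact on global sections. So $u$ acts injectively on $R^1\Phi_*\O$.

\underline{Claim 2}: the map \eqref{E:abel} has no pole along $\partial$.

Let $D$ be the strict henselization of the local ring at a generic point of $\partial$. Let $K$ be its fraction field and $C\to\Spec D$ the corresponding curve. We must show that the image of $H^1(\Jb_D,\O)$ in $H^1(C_K,\O)$ lies in $H^1(C,\O)$.

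Suppose that the special fiber is irreducible. Choose $L_0$ of degree $d+1$ on $C$. The ideal of the diagonal of $C\times_DC$, twisted by $L_0$, is a flat family of rank-one torsion-free sheaves. The inequalities in \eqref{E:def} are vacuous on irreducible curves. So the Abel map extends to a morphism $C\to\Jb_D$, and the claim follows.

Suppose instead that the special fiber has a separating node. Then $G=\Pic^0_{C/D}$ is an abelian scheme. Fix a multidegree allowed by $\sigma$. The line bundles with this multidegree form an open substack of $\Jb_D$ that contains the generic fiber and is a $\Gm$-gerbe over a translate of $G$. So our image lies in that of $H^1(G,\O)$. The theta polarization of $G_K$ extends to a principal polarization of $G$, which gives
$$H^1(G,\O)=\operatorname{Lie}G^\vee\cong\operatorname{Lie}G=H^1(C,\O).$$
Over $K$ this is the map induced by the Abel map, up to sign. This proves Claim 2.

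Since $R^1\pi_*\O$ is locally free and $\Mb$ is smooth, Claim 2 shows that \eqref{E:abel} extends to $\Mb$. The extension is injective by Claim 1.
\end{proof}

\section{The Picard groups of $\Jac$ and of $\Jb$}\label{S:pic}

\subsection{Over a field}
Put $P(\sigma):=T\oplus R\oplus\bigoplus_{\tau\in\Sp}\Z\,\delta_\tau$ and $P^\circ:=T^\circ\oplus R$.

\begin{prop}\label{P:field}
For every field $k$, we have $\Pic(\Jb_k)=P(\sigma)$ and $\Pic(\Jac_k)=P^\circ$.
\end{prop}
\begin{proof}
Since $\Jb_k$ is smooth, $\Pic(\Jac_k)$ is the quotient of $\Pic(\Jb_k)$ by the boundary divisors. By Proposition \ref{P:bound}, the second equality thus follows from the first. Since $H^0(\Jb_k,\O)=k$, the group $\Pic(\Jb_k)$ injects into $\Pic(\Jb_{\bar k})$. So we may assume that $k$ is algebraically closed.

By Fact \ref{F:rel} and Corollary \ref{C:Mbar}, $\Pic(\Jac_k)$ is generated by $T$ and $R$. By Proposition \ref{P:bound}, every boundary divisor lies in the image of $P(\sigma)$. Hence $P(\sigma)\to\Pic(\Jb_k)$ is surjective.

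Suppose that $\Phi^*\alpha+\Theta+\sum m_\tau\delta_\tau=0$, with $\alpha\in T$ and $\Theta\in R$. Restricting to $\Jac_k$ and using Fact \ref{F:rel}, we get $\Theta=0$. Lemma \ref{L:weights}, applied to each $\tau\in\Sp$, gives $m_\tau=0$. Finally, $\alpha=0$ by Lemma \ref{L:stein} and Corollary \ref{C:Mbar}.
\end{proof}

\subsection{Over a scheme}

\begin{prop}\label{P:base}
Let $f:\X\to\Spec\Z$ be a smooth algebraic stack of finite presentation with geometrically integral fibers. Let $P\to\Pic(\X)$ be a homomorphism which induces an isomorphism $P\cong\Pic(\X_k)$ for every field $k$. For a connected scheme $S$, consider the map
$$\epsilon_S:\Pic(S)\oplus P\to\Pic(\X_S).$$
\begin{enumerate}[(i)]
\item If $S$ is normal and noetherian, then $\epsilon_S$ is surjective.
\end{enumerate}
Assume moreover that $H^0(\X_k,\O)=k$ for every field $k$.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item The map $\epsilon_S$ is injective. It is bijective if $S$ is reduced.
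\item If $H^1(\X_k,\O)=0$ for every $k$, then $\epsilon_S$ is bijective for every $S$.
\item If $H^1(\X_k,\O)\neq0$ for every $k$, and $S$ is affine and non-reduced, then $\epsilon_S$ is not surjective.
\end{enumerate}
\end{prop}
\begin{proof}
We first prove (i). After twisting by an element of $P$, a line bundle $\L$ on the normal stack $\X_S$ is trivial on the generic fiber. So it has a rational section with vertical divisor. As $f$ is smooth with geometrically integral fibers, this divisor is $f^*E$ for a Weil divisor $E$ on $S$. Then $f^*\O(E)\cong\L$, and $\O(E)$ is invertible by faithful flatness. The rest of the proof has five steps.

\underline{Step 1}: cohomology with coefficients.

For an abelian group $N$, put $H^i(N):=H^i(\X,\O\otimes_\Z N)$. Since $f$ is flat, short exact sequences of groups give long exact sequences. These functors also commute with filtered colimits.

The class of groups for which $N\to H^0(N)$ is bijective contains $\Q$ and every $\F_p$. It is closed under extensions, kernels and filtered colimits. So it contains $\Q/\Z$, then $\Z$, and then every $N$. In particular $f_*\O_{\X_S}=\O_S$ for all $S$, and the functor $H^1$ preserves injections.

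Under the hypothesis of (iii), $H^1$ vanishes on $\Q$ and on every $\F_p$. Hence it vanishes on $\Z$, and so on every $N$. Under the hypothesis of (iv), $H^1(\Z)$ and all the $H^1(\F_p)$ are non-zero. Every $N\neq0$ contains one of these groups, so $H^1(N)\neq0$.

\underline{Step 2}: reduction to a local ring.

If $f^*M+\alpha=0$ with $M\in\Pic(S)$ and $\alpha\in P$, then restriction to a fiber gives $\alpha=0$. Then $M=f_*f^*M$ is trivial. So $\epsilon_S$ is injective.

A line bundle $\L$ on $\X_S$ is a pull-back from $S$ exactly when $f_*\L$ is invertible and $f^*f_*\L\to\L$ is an isomorphism. This condition is local on $S$. For surjectivity, it is therefore enough to show that $\L$ comes from $P$ Zariski locally on $S$. The resulting element of $P$ is then locally constant, hence constant.

By approximation we may assume that $S=\Spec A$, with $A$ finitely generated over $\Z$, and reduced if $S$ was reduced. The normalization $B$ of $A_{\rm red}$ is finite over $A$. Apply (i) to the components of $\Spec B$. It shows that the class in $P$ of the fibers of $\L$ is constant on each irreducible component of $S$, and hence locally constant. We may assume that this class is zero, so that $\L_B$ is a pull-back from $\Spec B$.

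By spreading out, we may now replace $A$ by one of its local rings. Then $B$ is semilocal and $\L_B$ is trivial. We must show that $\L$ is trivial.

\underline{Step 3}: the reduced case.

Let $A$ be reduced, so that $A\subseteq B$. We use Grothendieck's factorization of a finite epimorphism of schemes into effective ones (see \cite[Exp.~XII]{SGA6}). Put
$$B_0=B,\qquad B_{i+1}=\{b\in B_i\ :\ b\otimes1=1\otimes b\ \text{ in } B_i\otimes_AB_i\}.$$
We claim that $B_i=A$ for large $i$. The supports of the modules $B_i/A$ decrease, so they stabilize. Suppose that the limit has a generic point $\mathfrak q$. The modules $(B_i/A)_{\mathfrak q}$ have finite length for large $i$, so they stabilize too. Then $A_{\mathfrak q}\to(B_i)_{\mathfrak q}$ is a finite epimorphism of rings, and hence is surjective. This is a contradiction, and the claim follows.

Suppose that $\L_{B_i}$ is trivial, and put $B'=B_i\otimes_AB_i=B_i\otimes_{B_{i+1}}B_i$. By flatness, $\L_{B_{i+1}}$ is the equalizer of the two maps $\L_{B_i}\to\L_{B'}$. The two pull-backs of a trivialization of $\L_{B_i}$ differ by a unit $u$ on $\X_{B'}$, and $u\in B'$ by Step 1. By flatness again, $\L_{B_{i+1}}\cong f^*M$, where
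$$M=\{b\in B_i\ :\ b\otimes1=u\,(1\otimes b)\}.$$
By faithful flatness, $M$ is an invertible $B_{i+1}$-module. It is free because $B_{i+1}$ is semilocal. By induction on $i$, the bundle $\L$ is trivial. This proves (ii).

\underline{Step 4}: proof of (iii).

Let $\mathfrak n$ be the nilradical of $A$. By Step 3, $\L$ has a trivializing section over $A/\mathfrak n$. The obstruction to lifting it from $A/\mathfrak n^j$ to $A/\mathfrak n^{j+1}$ lies in $H^1(\mathfrak n^j/\mathfrak n^{j+1})$, which vanishes by Step 1. So $\L$ is trivial.

\underline{Step 5}: proof of (iv).

Let $S=\Spec A$, and let $N\neq0$ be an ideal with $N^2=0$. By Step 1, every unit on $\X_{A/N}$ comes from $A/N$, and so lifts to $\X_A$. Hence the non-zero group $H^1(N)$ injects into the kernel of $\Pic(\X_A)\to\Pic(\X_{A/N})$. But this kernel meets the image of $\epsilon_S$ trivially, because $\Pic(A)=\Pic(A/N)$ and $\epsilon_{\Spec A/N}$ is injective.
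\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
By Proposition \ref{P:field}, we can apply Proposition \ref{P:base} to $(\Jb,P(\sigma))$ and to $(\Jac,P^\circ)$. Together with Theorem \ref{T:jac}, this gives (i), and it gives (ii) and (iii) for $g\geq3$.

Let $g\leq2$, and let $S$ be normal and noetherian. The map in (ii) is surjective by Proposition \ref{P:base}(i). Restriction to a fiber shows that its kernel lies in $\Pic(S)$. Suppose that $M\in\Pic(S)$ becomes trivial on $\Jac_S$, and choose any $\sigma$. On the normal stack $\Jb_S$, the pull-back of $M$ is a combination of the boundary divisors of Proposition \ref{P:bound}. These lie in $P(\sigma)$, so $M=0$ by (i).

Finally, let $g\leq2$ and $(g,n)\neq(0,3)$, and put $S=\Spec\CC[t^2,t^3]$. There is a non-constant function $u$ on $\Jac_\CC$: take a cross-ratio, the $j$-invariant or an absolute Igusa invariant. Following Schanuel, consider the subsheaf $\O\cdot(1+ut)+t^2\O[t]$ of $\O[t]$. It is a line bundle on $\Jac_S$. For a complex point $x$ of $\Jac$, its restriction to $\{x\}\times S$ has class $u(x)\in\CC=\Pic(S)$. For a line bundle in the image of the map in (ii), this class does not depend on $x$. This completes the proof of (iii).
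\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
The Picard group of the base of a $\Gm$-gerbe is the group of line bundles of weight zero on the gerbe. The classes in $\Pic(S)$ and $T$ have weight zero, and so do the boundary divisors. The scalars act on $\Lambda(0,1)$, $\Lambda(1,1)$ and $\xi_i$ with weights $\chi$, $\chi+2g-2$ and $1$. So the weight on $R$ is the map $\wt$, and we conclude by Theorem \ref{T:A}.
\end{proof}

\begin{remark}
Proposition \ref{P:base} also applies to $\Mb$ and to $\M$. For every connected scheme $S$, it gives $\Pic(\Mb_S)=\Pic(S)\oplus T$ and, if $g\geq4$, $\Pic(\M_S)=\Pic(S)\oplus T^\circ$. In particular, the restriction on the characteristic in \cite[Thms.~A and B]{FV0} can be dropped.
\end{remark}

\section{Relation with the moduli space $\ov J(\sigma)$}\label{S:space}

\begin{proof}[Proof of Theorem \ref{T:C}]
The good moduli morphism pushes $\O$ forward to $\O$, also after base change to $S$. So $\Pic(\ov J(\sigma)_S)$ injects into $\Pic(\Jb_S)=\Pic(S)\oplus P(\sigma)$, and its image contains $\Pic(S)\oplus T$. It remains to decide which classes
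$$\L=\Theta+\sum_{\tau\in\Sp}m_\tau\delta_\tau,\qquad\Theta\in R,$$
lie in the image.

If $\L$ descends, then $\Aut(I)$ acts trivially on its fiber at every geometric point $(X,I)$ of $\Jb_S$. Consider the scalars on $I$ and the subgroups of Lemma \ref{L:weights}. They give
\begin{equation}\label{E:cond}
\wt(\Theta)=0,\qquad \ell_\tau(\Theta)=0\ \text{ for $\tau$ degenerate with } e\geq2,\qquad m_\tau=-\ell_\tau(\Theta)\ \text{ for }\tau\in\Sp .
\end{equation}

Conversely, assume \eqref{E:cond}. For a degenerate type we have $\ell_\tau+\ell_{\tau^c}=\wt$. Hence $\ell_{\tau^c}(\Theta)=-\ell_\tau(\Theta)$, and in particular $\ell_\tau(\Theta)=0$ if $\tau=\tau^c$. It follows that all the subgroups of Lemma \ref{L:weights} act trivially on $\L$, in every characteristic.

We claim that these subgroups and the scalars generate $\Aut(I)$, for every geometric point $(X,I)$ of $\Jb$. The sheaf $I$ is the push-forward of a line bundle on the partial normalization of $X$ at the nodes where $I$ is not free. Let $Z_1,\dots,Z_s\subseteq X$ be the images of the connected components of this partial normalization. Then $I=\bigoplus_j I_{Z_j}$ and $\Aut(I)=\Gm^s$.

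Fix $j$. Each connected component $Y$ of $Z_j^c$ is biconnected and satisfies $I=I_Y\oplus I_{Y^c}$. Scaling $I_{Z_j}$ by $z$ is the same as scaling $I$ by $z$ and each of these $I_Y$ by $z^{-1}$. This proves the claim.

So $\Aut(I)$ acts trivially on $\L$ at every geometric point. Apply Alper's descent theorem \cite[Thm.~10.3]{Alp} \'etale locally on $\Mb$. It shows that $\L$ descends to $\ov J(\sigma)$ over $\Z$, and hence over $S$. Thus the conditions \eqref{E:cond} describe the image.

Finally, consider Caporaso's compactification. By \eqref{E:cap}, a degenerate type has $\sigma(\tau)=\chi(2h-2+e)/(2g-2)$. Therefore
$$\ell_\tau=\frac{2h-2+e}{2g-2}\,\wt .$$
So every such $\ell_\tau$ vanishes on $R_0=\Z\,\Xi$, and the last assertion follows.
\end{proof}

\begin{thebibliography}{CMKV15}

\bibitem[Alp13]{Alp} J. Alper: Good moduli spaces for Artin stacks. {\em Ann. Inst. Fourier} {\bf 63} (2013), 2349--2402.

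\bibitem[AC87]{AC87} E. Arbarello, M. Cornalba: The Picard groups of the moduli spaces of curves. {\em Topology} {\bf 26} (1987), 153--171.

\bibitem[AC98]{AC98} E. Arbarello, M. Cornalba: Calculating cohomology groups of moduli spaces of curves via algebraic geometry. {\em Publ. Math. IH\'ES} {\bf 88} (1998), 97--127.

\bibitem[ACG11]{ACG} E. Arbarello, M. Cornalba, P. A. Griffiths: {\em Geometry of algebraic curves. Volume II.} Springer, 2011.

\bibitem[Cap94]{Cap} L. Caporaso: A compactification of the universal Picard variety over the moduli space of stable curves. {\em J. Amer. Math. Soc.} {\bf 7} (1994), 589--660.

\bibitem[CMKV15]{CMKV} S. Casalaina-Martin, J. L. Kass, F. Viviani: The local structure of compactified Jacobians. {\em Proc. Lond. Math. Soc.} {\bf 110} (2015), 510--542.

\bibitem[FP00]{FP} C. Faber, R. Pandharipande: Hodge integrals and Gromov--Witten theory. {\em Invent. Math.} {\bf 139} (2000), 173--199.

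\bibitem[Fal96]{Fal} G. Faltings: Moduli-stacks for bundles on semistable curves. {\em Math. Ann.} {\bf 304} (1996), 489--515.

\bibitem[FC90]{FC} G. Faltings, C.-L. Chai: {\em Degeneration of abelian varieties.} Springer, 1990.

\bibitem[FPV26]{FPV} M. Fava, N. Pagani, F. Viviani: A complete classification of modular compactifications of the universal Jacobian. arXiv:2603.05455.

\bibitem[FPT24]{FPT} F. F. Favale, G. P. Pirola, S. Torelli: Holomorphic 1-forms on the moduli space of curves. {\em Geom. Topol.} {\bf 28} (2024), 3001--3022.

\bibitem[FVa]{FV0} R. Fringuelli, F. Viviani: On the Picard group scheme of the moduli stack of stable pointed curves. arXiv:2005.06920.

\bibitem[FVb]{FV1} R. Fringuelli, F. Viviani: The Picard group of the universal moduli stack of principal bundles on pointed smooth curves. arXiv:2002.07494.

\bibitem[FO10]{FO} W. Fulton, M. Olsson: The Picard group of $\mathcal M_{1,1}$. {\em Algebra Number Theory} {\bf 4} (2010), 87--104.

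\bibitem[Har83]{Har} J. Harer: The second homology group of the mapping class group of an orientable surface. {\em Invent. Math.} {\bf 72} (1983), 221--239.

\bibitem[Kat00]{Kat} F. Kato: Log smooth deformation and moduli of log smooth curves. {\em Internat. J. Math.} {\bf 11} (2000), 215--232.

\bibitem[Kee99]{Kee} S. Keel: Basepoint freeness for nef and big line bundles in positive characteristic. {\em Ann. of Math.} {\bf 149} (1999), 253--286.

\bibitem[Kou91]{Kou} A. Kouvidakis: The Picard group of the universal Picard varieties over the moduli space of curves. {\em J. Differential Geom.} {\bf 34} (1991), 839--850.

\bibitem[MV14]{MV} M. Melo, F. Viviani: The Picard group of the compactified universal Jacobian. {\em Doc. Math.} {\bf 19} (2014); arXiv:1007.4519.

\bibitem[Pan12]{Pan} R. Pandharipande: Descendent bounds for effective divisors on the moduli space of curves. {\em J. Algebraic Geom.} {\bf 21} (2012); arXiv:0805.0601.

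\bibitem[SGA6]{SGA6} P. Berthelot, A. Grothendieck, L. Illusie: {\em Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch.} Lecture Notes in Math. 225, Springer, 1971.

\bibitem[Szp81]{Szp} L. Szpiro: Propri\'et\'es num\'eriques du faisceau dualisant relatif. {\em Ast\'erisque} {\bf 86} (1981), 44--78.

\bibitem[Viv26]{Viv} F. Viviani: On the projectivity of compactified universal Jacobians. arXiv:2608.21994.

\end{thebibliography}
\end{document}
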